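\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\overline{B}}
\newcommand{\sx}{\setminus\{x\}}
\newcommand{\eps}{\texorpdfstring{$\epsilon$}{epsilon}}

\title{Computability of compact absolute neighborhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

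\begin{document}
\maketitle

\begin{abstract}
A compact space has computable type if all its semicomputable copies are computable, and strong computable type if this remains true relative to every oracle. Amir and Hoyrup proved that a finite simplicial complex has computable type exactly when it has the $\epsilon$-surjection property, meaning that all self-maps close enough to the identity are onto. We investigate this characterization for compact absolute neighborhood retracts (ANRs) and pairs of them.

We extend it to all ANRs with a computable neighborhood retraction. For strong computable type, we extend it to all finite CW complexes, with arbitrary attaching maps. For general ANRs we disprove it, using a computable $3$-dimensional ANR which is a simplicial complex away from one point. More precisely, the characterization holds for all semicomputable ANRs relative to an oracle if and only if that oracle computes the halting set. We also build a computable ANR which has computable type but not strong computable type.
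\end{abstract}

\section{Introduction}

Computable analysis has two basic ways of describing a compact set. The set is \emph{semicomputable} if a program can list balls that fill its complement, and \emph{computable} if a program can also list the rational balls that meet it. An equation usually provides a description of the first kind, while drawing the set requires the second. The two notions already differ for line segments, but the topology of a set can force them to agree. A compact space $X$ has \textbf{computable type} if its semicomputable copies are all computable. A pair $(X,A)$ has computable type if $Y$ is computable for each semicomputable copy $(Y,B)$ of the pair. The following have computable type:
\begin{itemize}
\item Spheres, and balls paired with their bounding spheres (Miller \cite{Miller}),
\item Compact manifolds paired with their boundaries (Iljazovi\'c \cite{Ilj13}),
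\item Finite graphs paired with their endpoints (Iljazovi\'c \cite{Ilj20}).
\end{itemize}

Amir and Hoyrup \cite{AH22} settled the case of a finite simplicial complex $X$ with a subcomplex $A$ of empty interior. Such a pair has computable type if and only if it has the \textbf{$\epsilon$-surjection property} for some $\epsilon>0$: each map $X\to X$ that fixes $A$ and moves points by less than $\epsilon$ is onto. They also gave an equivalent condition on the stars of the vertices. Two later articles of theirs are the closest to the present one.
\begin{itemize}
\item In \cite{AH23} they introduce \textbf{strong computable type}, which is computable type relative to every oracle, and show that the two notions agree on simplicial pairs. For arbitrary compact pairs they give a topological condition that is necessary for strong computable type, and sufficient relative to some oracle depending on the pair.
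\item In \cite{AH24} they extend the equivalence between the global and local surjection properties to spaces covered by finitely many open cones over ANRs. They also show that computable type is decidable for simplicial complexes.
\end{itemize}

The proofs in \cite{AH22} rely on the fact that simplicial complexes are absolute neighborhood retracts (ANRs), and the $\epsilon$-surjection property does not mention simplices. One would therefore like the characterization to hold for all compact ANRs that have a semicomputable copy (the others have computable type vacuously). However, both directions of the proof in \cite{AH22} use the triangulation. One enlarges an omitted point to one of finitely many simplices, and the other rescales a cone. We give arguments that need neither, and we show that the fully general statement is false.

\subparagraph{The results.}
Call a semicomputable pair \textbf{effective} if it admits computable approximate neighborhood retractions (Definition \ref{def_eff}). Simplicial pairs are effective, and so are all semicomputable ANR pairs with computable neighborhood retractions, in finite or infinite dimension. We also use a purely topological condition on punctured neighborhoods, which we call being \textbf{tame} (Definition \ref{def_tame}). It is satisfied by finite CW complexes, by the conical spaces just mentioned, and by products of two ANRs without isolated points. Our main result is Theorem \ref{thm_main}, which also contains a local criterion.

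\begin{theorem*}
Let $A\subseteq X$ be compact ANRs, with $A$ of empty interior in $X$. Having the $\epsilon$-surjection property for some $\epsilon>0$ is equivalent to:
\begin{enumerate}[(a)]
\item Computable type, and also strong computable type, if $(X,A)$ has an effective copy,
\item Strong computable type, if $X$ is tame,
\item Computable type relative to the halting set, if $(X,A)$ has a semicomputable copy.
\end{enumerate}
\end{theorem*}

If maps are allowed to move $A$ within itself, then (a) needs neither the ANR assumption nor the assumption on the interior of $A$ (Theorem \ref{thm_eff}). On the other hand, effectivity, tameness and the oracle cannot simply be dropped (Theorem \ref{thm_counter}).

\begin{theorem*}
There are computable $3$-dimensional ANRs $X_1$ and $X_2$ with the $\epsilon$-surjection property, each of them a simplicial complex away from one point, such that:
\begin{enumerate}
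\item $X_1$ has computable type relative to an oracle if and only if the oracle computes the halting set,
\item $X_2$ has computable type but not strong computable type.
\end{enumerate}
\end{theorem*}

Section \ref{sec_prelim} contains the background. Section \ref{sec_main} presents the main theorem, and Section \ref{sec_tech} shows how to check its hypotheses. Section \ref{sec_counter} describes the counter-examples and Section \ref{sec_open} lists what remains open. The three longest arguments are outlined in the text and proved in full in the appendix.

\section{Preliminaries}\label{sec_prelim}

A \textbf{pair} $(X,A)$ is a compact metrizable space with a closed subset, and a space $X$ is identified with $(X,\emptyset)$. A \textbf{copy} of a pair is a pair homeomorphic to it. All maps are continuous, and a map $(Y,B)\to(X,A)$ sends $B$ into $A$.

\subsection{Computability of sets}

We work in the Hilbert cube $Q=[0,1]^\N$ with the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$, and write $d_Z(f,g)=\sup_{z\in Z}d(f(z),g(z))$. A \textbf{rational point} has rational coordinates, almost all zero. A \textbf{rational ball} is an open ball with rational center and radius, and an \textbf{effectively open} set is the union of a computably enumerable (c.e.) family of them. The halting set is denoted by $\emptyset'$.

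\begin{definition}
A compact set $X\subseteq Q$ is \textbf{semicomputable} if its complement is effectively open. It is \textbf{computable} if moreover the rational balls meeting it form a c.e.\ family. A pair is semicomputable if both its sets are.

A pair has \textbf{computable type relative to an oracle $O$} if $Y$ is $O$-computable for each $O$-semicomputable copy $(Y,B)$ in $Q$. It has \textbf{computable type} if this holds for $O=\emptyset$, and \textbf{strong computable type} if it holds for all $O$.
\end{definition}

We use the following standard facts (see \cite{AH22,AH23} for background), which are uniform and relativize.
\begin{itemize}
\item There is a computable sequence of maps $Q\to Q$ that is dense for $d_Q$. We call its members \textbf{basic maps}. By Tietze's theorem, they approximate every map from a compact $Z\subseteq Q$ to $Q$.
\item If $Z$ is semicomputable, $f,g$ are computable, $U$ is effectively open and $q$ is rational, then $f(Z)\subseteq U$ and $d_Z(f,g)<q$ are semidecidable. If $f,g$ are defined on $Q$, then $d_Q(f,g)$ is computable.
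\item The semicomputable sets are the zero sets of computable maps $Q\to[0,1]$.
\end{itemize}

\subsection{Topology}

A compact set $X\subseteq Q$ is an \textbf{ANR} if there is a retraction $r_X$ from a neighborhood of $X$ onto $X$. This does not depend on the copy. An \textbf{ANR pair} consists of two ANRs, the second possibly empty. A map is \textbf{essential} if it is not null-homotopic, and maps with empty domain count as null-homotopic.

ANRs are locally contractible: each neighborhood of a point contains a smaller one whose inclusion into it is null-homotopic. We often use \textbf{Borsuk's homotopy extension theorem} \cite{Borsuk}: if $(Z,F)$ is a pair and $T$ is an open subset of an ANR, then whether a map $F\to T$ extends over $Z$ depends only on its homotopy class. A \emph{finite complex} always means a finite simplicial complex.

The next two lemmas are standard. See \cite{AH23} for results like the second one.

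\begin{lemma}\label{lem_factor}
Let $Z\subseteq Y\subseteq Q$ with $Z$ compact. If the inclusion $Z\to Y$ extends to a neighborhood of $Z$ in $Q$, then it factors up to homotopy through a finite complex.
\end{lemma}
\begin{proof}
The neighborhood contains a set $L\times Q\supseteq Z$, where $L\subseteq[0,1]^n$ is a finite union of boxes. This set deformation retracts to $L\times\{0\}$.
\end{proof}

\begin{lemma}\label{lem_ext}
Let $(Z,F)$ be a semicomputable pair and $T$ a finite complex. Every map $F\to T$ is homotopic to a computable one. Whether a computable map $g:F\to T$ extends over $Z$ is semidecidable, uniformly in all the data.
\end{lemma}
\begin{proof}
Embed $T$ linearly in $Q$, and compute $\eta>0$ and a retraction $r$ of the open $\eta$-neighborhood $N$ of $T$. If $u$ is basic and $d_F(u,g)<\eta$, then applying $r$ to line segments gives a homotopy from $ru|_F$ to $g$. This proves the first statement. By the theorems of Tietze and Borsuk, $g$ extends over $Z$ if and only if some such $u$ satisfies $u(Z)\subseteq N$.
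\end{proof}

\section{The \eps-surjection property and computable type for ANR pairs}\label{sec_main}

The first property below comes from \cite{AH22} and the second from \cite{AH24}. The third replaces the condition on vertex stars in \cite{AH22}.

\begin{definition}
A pair $(X,A)$ in $Q$ has:
\begin{itemize}
\item The \textbf{$\epsilon$-surjection property} if each $f:X\to X$ with $f|_A=\id_A$ and $d_X(f,\id)<\epsilon$ is onto,
\item The \textbf{free $\epsilon$-surjection property} if each $f:(X,A)\to(X,A)$ with $d_X(f,\id)<\epsilon$ is onto,
\item The \textbf{surjection property at $p\in X$} if $p$ has a compact neighborhood $K$ and an open neighborhood $W\supseteq K$ in $X$ such that $K\subseteq f(K)$ for each $f:K\to W$ that is the identity on $\partial K\cup(A\cap K)$. Here $\partial K$ is the topological boundary of $K$ in $X$.
\end{itemize}
\end{definition}

By uniform continuity, having one of the first two properties for some $\epsilon>0$ does not depend on the copy.

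\begin{lemma}[{\cite[Lemma 2.1]{AH24}}]\label{lem_free}
An ANR pair $(X,A)$ in which $A$ has empty interior has the $\epsilon$-surjection property for some $\epsilon>0$ if and only if it has the free $\epsilon$-surjection property for some $\epsilon>0$.
\end{lemma}

Our first hypothesis is a computable version, for pairs, of Clapp's approximative ANRs \cite{Clapp}.

\begin{definition}\label{def_eff}
A semicomputable pair $(X,A)$ is \textbf{effective} if there are uniformly effectively open sets $U_n\supseteq V_n$ with $X\subseteq U_n$ and $A\subseteq V_n$, and uniformly computable maps $r_n:(U_n,V_n)\to(X,A)$ such that $d_X(r_n,\id)\to0$.
\end{definition}

The images of the rational points under the maps $r_n$ form a dense computable sequence in $X$, so $X$ is then computable.

\begin{example}\label{ex_eff}
A semicomputable ANR pair with computable retractions $r_X,r_A$ is effective. If $A=\emptyset$, take $r_n=r_X$. Otherwise, note that $X$ and $A$ are computable, and let $U_n,V_n$ be their open $2^{-n}$-neighborhoods. Let $\chi_n:Q\to[0,1]$ be computable, equal to $1$ on $V_n$ and to $0$ outside $V_{n-1}$. For large $n$, take
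\[r_n(y)=r_X\big(\chi_n(y)r_A(y)+(1-\chi_n(y))y\big).\]
In particular, every ANR pair is effective relative to some oracle.
\end{example}

Our second hypothesis does not involve computability.

\begin{definition}\label{def_tame}
An ANR $X$ is \textbf{tame at $p$} if each open neighborhood $W'$ of $p$ contains an open neighborhood $W$ of $p$ such that every $x$ in a dense subset of $W$ satisfies one of the following:
\begin{enumerate}[(i)]
\item Every loop in $W\sx$ is null-homotopic in $W'\sx$,
\item $W\sx$ is the union of two open sets whose inclusions in $W'\sx$ are null-homotopic.
\end{enumerate}
It is \textbf{tame} if it is tame at every point.
\end{definition}

\begin{theorem}[The main theorem]\label{thm_main}
Let $(X,A)$ be an ANR pair in which $A$ has empty interior, and consider the statements:
\begin{enumerate}
\item $(X,A)$ has computable type,
\item $(X,A)$ has strong computable type,
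\item $(X,A)$ has the $\epsilon$-surjection property for some $\epsilon>0$,
\item $(X,A)$ has the surjection property at every point.
\end{enumerate}
One always has $2\Rightarrow3\Leftrightarrow4$. Moreover:
\begin{enumerate}[(a)]
\item If $(X,A)$ has an effective copy, then all four statements are equivalent,
\item If $X$ is tame, then $2$, $3$ and $4$ are equivalent,
\item If $(X,A)$ has a semicomputable copy and $O$ computes $\emptyset'$, then $3$ is equivalent to computable type relative to $O$.
\end{enumerate}
\end{theorem}

The implication $2\Rightarrow3$ also follows from \cite{AH22,AH23}. Part (a) comes from a more general result.

\begin{theorem}\label{thm_eff}
For any pair that has an effective copy, the following are equivalent: computable type, strong computable type, and the free $\epsilon$-surjection property for some $\epsilon>0$.
\end{theorem}

Both theorems follow from the four propositions below. Propositions \ref{prop_eff} and \ref{prop_converse} give Theorem \ref{thm_eff}, and Proposition \ref{prop_local} gives $3\Leftrightarrow4$. Part (a) then follows from Lemma \ref{lem_free}. Its relativization gives $2\Rightarrow3$, by Example \ref{ex_eff}. Proposition \ref{prop_tame} gives the rest of (b) and one direction of (c). Proposition \ref{prop_converse} gives the other direction.

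\subsection{The \eps-surjection property implies computable type}

In the effective case, we compare an arbitrary copy with the effective one.

\begin{lemma}\label{lem_dense}
If $(X,A)$ is effective and $(Y,B)$ is $O$-semicomputable, then $O$ can enumerate a dense family of computable maps $(Y,B)\to(X,A)$.
\end{lemma}
\begin{proof}
List the maps $r_nu$, where $u$ is basic, $u(Y)\subseteq U_n$ and $u(B)\subseteq V_n$. To approximate $f:(Y,B)\to(X,A)$, first choose $n$ so that $r_nf$ is close to $f$, and then choose $u$ close enough to $f$ on $Y$.
\end{proof}

\begin{proposition}\label{prop_eff}
An effective pair $(X,A)$ with the free $\epsilon$-surjection property has strong computable type.
\end{proposition}
\begin{proof}
Let $(Y,B)$ be $O$-semicomputable and $h:(Y,B)\to(X,A)$ a homeomorphism of pairs. In the family of Lemma \ref{lem_dense}, fix $\psi_0$ with $d_Y(\psi_0,h)<\epsilon/2$. We claim that a rational ball $U$ meets $Y$ if and only if some $\psi$ in the family satisfies
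\[d_Y(\psi,\psi_0)<\epsilon/2\quad\text{and}\quad\psi(Y\setminus U)\neq X.\]
If $U$ meets $Y$, then $h$ satisfies these open conditions, hence so does some $\psi$ in the family. If $U$ misses $Y$ and $d_Y(\psi,\psi_0)<\epsilon/2$, then $\psi h^{-1}$ is $\epsilon$-close to the identity, so $\psi(Y\setminus U)=\psi(Y)=X$.

Both conditions are $O$-semidecidable. For the second, search a dense computable sequence of $X$ for a point outside $\psi(Y\setminus U)$.
\end{proof}

Without an effective copy, we work locally.

\begin{proposition}\label{prop_tame}
Let $(X,A)$ be an $O$-semicomputable ANR pair with the $\epsilon$-surjection property, in which $A$ has empty interior. Let $p\in X$, and assume that $X$ is tame at $p$ or that $O$ computes $\emptyset'$. There are a neighborhood $V$ of $p$ in $X$ and an $O$-c.e.\ family of rational balls, all meeting $X$, that contains every rational ball meeting $V$.
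\end{proposition}

If this applies at every point, then $X$ is $O$-computable by compactness. The idea is to surround $p$ by a small shell, which is null-homotopic in a neighborhood of $p$ but becomes essential when a point inside it is deleted. To certify that a ball meets $X$, we delete the ball and look for a map to a finite complex that keeps the shell essential. The halting set can tell whether a simplicial map is essential. In the tame case, the target complex can be chosen so that this question is decidable. The proof is in Appendix \ref{app_tame}.

\subsection{The \eps-surjection property is local}

\begin{proposition}\label{prop_local}
An ANR pair has the $\epsilon$-surjection property for some $\epsilon>0$ if and only if it has the surjection property at every point.
\end{proposition}
\begin{proof}
Assume the $\epsilon$-surjection property, and take neighborhoods $K\subseteq W$ of $p$ of diameter less than $\epsilon$. A map $f:K\to W$ fixing $\partial K\cup(A\cap K)$ extends by the identity to a self-map of $X$. This extension is onto, so $K\subseteq f(K)$.

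Conversely, cover $X$ by finitely many compact sets $C_i$, each in the interior of a set $K_i\subseteq W_i$ given by the local property. Let $\chi_i:X\to[0,1]$ be $1$ near $C_i$ and $0$ outside the interior of $K_i$. Let $f:X\to X$ fix $A$. If $d_X(f,\id)$ is small enough, then $g_i=r_X(\chi_if+(1-\chi_i)\id)$ is defined, sends $K_i$ into $W_i$, and sends no point where $\chi_i<1$ into $C_i$. It fixes $\partial K_i\cup A$, so each $x\in C_i$ equals $g_i(y)$ for some $y$. Then $\chi_i(y)=1$ and $x=f(y)$.
\end{proof}

\subsection{Computable type implies the \eps-surjection property}

\begin{proposition}\label{prop_converse}
Let $(X,A)$ be a semicomputable pair that has the free $\epsilon$-surjection property for no $\epsilon>0$. If $(X,A)$ is effective or $O$ computes $\emptyset'$, then $(X,A)$ does not have computable type relative to $O$.
\end{proposition}

This is a variant of the construction from computable witnesses in \cite{AH22}. We build the new copy as an inverse limit of neighborhoods of $(X,A)$, which makes it semicomputable. When a program claims that the copy meets some region, we try to remove that region with the next bonding map. The bonding maps are so close to the identity that the limit is homeomorphic to $(X,A)$, in the spirit of Brown's approximation theorem \cite{Brown}. The proof is in Appendix \ref{app_converse}.

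\section{Techniques for tameness and effectivity}\label{sec_tech}

\subsection{Tame spaces}

\begin{proposition}\label{prop_examples}
A compact ANR $X$ is tame in each of the following cases:
\begin{enumerate}
\item $X$ is a product of two ANRs without isolated points,
\item $X$ is covered by open sets that are open cones over compact ANRs,
\item $X$ is a finite CW complex,
\item For a dense set of points $x$, each neighborhood $N$ of $x$ contains a neighborhood $N'$ such that all loops in $N'\sx$ are null-homotopic in $N\sx$.
\end{enumerate}
\end{proposition}

The condition in case 4 holds at every point with a neighborhood homeomorphic to $\R^n$, $n\neq2$.

\begin{proof}
1. Inside $W'$, choose a product $W_1'\times W_2'$ of path-connected open neighborhoods. Let $W=W_1\times W_2$, with $W_i$ null-homotopic in $W_i'$. For $x=(x_1,x_2)$, the set $W\sx$ is the union of $(W_1\setminus\{x_1\})\times W_2$ and $W_1\times(W_2\setminus\{x_2\})$. To contract the first set in $W'\sx$, move its second coordinate to a point other than $x_2$ and then contract its first coordinate. The second set is symmetric, so (ii) holds.

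The next two cases share an observation. Let $N=N_0\cup(L\times(0,\tau))$ be an open mapping cylinder, with $L\times\{0\}$ attached to a contractible space $N_0$ and $L$ locally contractible. Let $x=(l,t)$ with $t>0$, and let $L'$ be an open neighborhood of $l$ that is null-homotopic in $L$. Then $N\sx$ is the union of the open sets
\[N\setminus(\{l\}\times[t,\tau))\quad\text{and}\quad L'\times(t,\tau).\]
The first deformation retracts to $N_0$ and the second is null-homotopic in $L\times(t,\tau)$. So (ii) holds with $W=W'=N$.

2. At the tip of a cone, apply the observation with $N_0$ a point. Other points have a neighborhood that is an interval, or a product to which the argument of case 1 applies.

3. We show by induction on the number of cells that each $p$ has arbitrarily small contractible open neighborhoods $N$ such that (ii) holds densely with $W=W'=N$. Let $X$ be obtained from $X_0$ by attaching an $n$-cell along $\varphi$. If $p$ is in the open cell, take a ball. When $n\geq1$, a punctured ball is covered by the complements of two opposite rays, and the case $n=0$ is trivial.

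If $p\in X_0$, let $N_0$ be a suitable neighborhood in $X_0$. Obtain $N$ by adding a thin radial collar over $L=\varphi^{-1}(N_0)$. The observation applies to the points of the collar. If $x\in N_0$ is not in the image of $\varphi$, then $N\sx$ deformation retracts to $N_0\sx$, so (ii) passes from $N_0$ to $N$ by taking preimages. The remaining points of $N_0$ are limits of points of the collar, which gives density.

4. Let $W$ be null-homotopic in $W'$, let $x\in W$ be in the dense set, and let $N'$ correspond to $N=W'$. A loop in $W\sx$ extends to a map $g$ from a disk to $W'$. Enclose $g^{-1}(x)$ in the interior of a compact polygonal surface contained in $g^{-1}(N')$ and in the open disk. The outermost boundary curves of this surface are sent into $N'\sx$. Redefining $g$ on the disjoint disks that they bound gives a null-homotopy in $W'\sx$, so (i) holds.
\end{proof}

\subsection{Finite CW complexes}

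We realize a finite CW pair $(X,A)$ in Euclidean space one cell at a time, starting with the cells of $A$. To attach an $n$-cell to $X_0\subseteq\R^m$ along $\varphi$, identify $X_0$ with $X_0\times\{(0,0)\}\subseteq\R^m\times\R^n\times\R$ and add the image of the unit ball under
\[\iota(v)=\big(|v|\varphi(v/|v|),\ (1-|v|)v,\ 1-|v|\big),\qquad\iota(0)=(0,0,1).\]
We say that the attaching maps are \textbf{computable} if they are computable in these coordinates.

\begin{corollary}\label{cor_cw}
For a finite CW pair $(X,A)$ in which $A$ has empty interior, statements $2$, $3$ and $4$ of Theorem \ref{thm_main} are equivalent. If the attaching maps are computable, they are also equivalent to computable type.
\end{corollary}
\begin{proof}
Finite CW complexes are ANRs \cite[Corollary A.10]{Hatcher}, so the first assertion follows from Proposition \ref{prop_examples}. For the second, by Example \ref{ex_eff} it suffices to pass from a computable neighborhood retraction $r$ for $X_0$ to one for $X_0$ with a cell attached. Assume $n\geq1$, the case $n=0$ being clear.

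Let $\pi$ be the nearest-point projection onto the unit ball. For $p=(y,w,t)$ with $t>0$, let $v=\pi(w/t)$ and $e=|p-\iota(v)|/t$. Let $e=\infty$ if $t\leq0$. For a small rational $\tau>0$, define on the open set $\{e<1\}\cup\{|t|<\tau,\ d(y,X_0)<\tau\}$
\[R(p)=\begin{cases}
\iota(\pi((1+e)v))&\text{if }e\leq1,\\
r\big((2-e)\varphi(v/|v|)+(e-1)y\big)&\text{if }1\leq e\leq2,\\
r(y)&\text{if }e\geq2.
\end{cases}\]
If $e\leq2$ and $t<\tau$, then $|v|\geq1-3t\geq1/2$, and $|y-\varphi(v/|v|)|$ is at most a constant times $t$. So the formulas are defined and agree at $e=1$ and $e=2$, and $R(p)-r(y)\to0$ at a computable rate as $t\to0$. Hence $R$ is computable. It fixes the open cell, where $e=0$, and $X_0$, where $e=\infty$.
\end{proof}

\section{Two counter-examples}\label{sec_counter}

\begin{theorem}\label{thm_counter}
There are compact $3$-dimensional ANRs $X_1$ and $X_2$, each of which has a computable copy, has the $\epsilon$-surjection property for some $\epsilon>0$, and becomes a locally finite simplicial complex when one point is removed, such that:
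\begin{enumerate}
\item $X_1$ has computable type relative to $O$ if and only if $O$ computes $\emptyset'$,
\item $X_2$ has computable type but not strong computable type.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app_counter}. We start from the union of a $2$-sphere and a $3$-sphere, and replace a sequence of shrinking contractible pieces by other contractible complexes. The $k$-th complex has a distinguished $2$-cell, which is needed to fill the boundary of the piece exactly when a word $w_k$ is non-trivial in a fixed group. If $w_k$ turns out to be trivial, a semicomputable copy can discard that cell and return to a copy of the original piece. Every cell that survives is needed, which gives the $\epsilon$-surjection property. However, listing the surviving cells would solve the word problem. This gives $X_1$. For $X_2$, a priority argument controls when pieces are restored and when words become trivial.

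Together with Theorem \ref{thm_main}(c), the space $X_1$ identifies the oracles for which the characterization holds in full.

\begin{corollary}
For an oracle $O$, the following are equivalent:
\begin{enumerate}
\item $O$ computes $\emptyset'$,
\item For all semicomputable ANR pairs $(X,A)$ in which $A$ has empty interior, computable type relative to $O$ is equivalent to the $\epsilon$-surjection property for some $\epsilon>0$.
\end{enumerate}
\end{corollary}

\section{Open questions}\label{sec_open}

One-dimensional compact ANRs are locally dendrites, so they are tame by case 4 of Proposition \ref{prop_examples}. Our counter-examples have dimension $3$.

\medskip\noindent\emph{Question 1.} Does every $2$-dimensional compact ANR with the $\epsilon$-surjection property have computable type?\medskip

We derived the $\epsilon$-surjection property from unrelativized computable type only for effective pairs.

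\medskip\noindent\emph{Question 2.} If a compact ANR has a computable copy and has computable type, must it have the $\epsilon$-surjection property for some $\epsilon>0$?

\appendix

\section{Proof of Proposition \ref{prop_tame}}\label{app_tame}

\subsection{Simple complexes}

Filakovsk\'y and Vok\v{r}\'inek \cite[Theorem A]{FV} give an algorithm that decides whether two simplicial maps from a finite complex to a finite simply connected complex are homotopic. It was first applied to computable type in \cite{AH24}. We need slightly more general targets.

Call a finite complex \textbf{simple} if it is a union of simply connected subcomplexes, its \emph{pieces}, any two of which share only vertices. Simple connectivity is semidecidable, so the simple complexes can be enumerated together with their pieces.

\begin{lemma}\label{lem_decide}
It is decidable whether a simplicial map $f$ from a finite complex $L$ to a simple complex $T$, given with its pieces, is essential.
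\end{lemma}
\begin{proof}
If $f(L)$ meets two components of $T$, then $f$ is essential. So assume that $T$ is connected. Let $\Gamma$ be the bipartite graph joining each piece to its vertices. Edge paths in $T$ give paths in $\Gamma$, and this identifies $\pi_1(T)$ with $\pi_1(\Gamma)$ by van Kampen's theorem. We can therefore decide whether $f$ is trivial on the fundamental groups of all components of $L$. If it is not, $f$ is essential.

Otherwise, compute a lift of $f$ to the universal cover of $T$, which consists of copies of the pieces arranged along the tree covering $\Gamma$. The image lies in a finite connected union $T_0$ of these copies. The complex $T_0$ is simply connected. It is a retract of the cover, since each remaining branch can be collapsed to the vertex where it is attached. So $f$ is null-homotopic if and only if its lift $L\to T_0$ is, which \cite{FV} decides.
\end{proof}

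\begin{lemma}\label{lem_simple}
Let $W\subseteq W'$ be open subsets of an ANR $X\subseteq Q$, let $x\in W$, and let $Z\subseteq W\sx$ be compact and non-empty. The inclusion $Z\to W'\sx$ factors up to homotopy through a finite complex $T$. If $x$ satisfies (i) or (ii) of Definition \ref{def_tame}, then $T$ can be chosen simple.
\end{lemma}
\begin{proof}
Using $r_X$ and Lemma \ref{lem_factor}, factor $Z\to W\sx$ through a map $\lambda:L\to W\sx$, with $L$ a finite complex.

In case (i), obtain $T$ by attaching a cone to the $1$-skeleton of each component of $L$. The components of $T$ are simply connected, and $\lambda$ extends to $T\to W'\sx$.

In case (ii), subdivide $L$ so that it is the union of two subcomplexes, sent into the two open sets. Then $\lambda$ extends to a map into $W'\sx$ on the space obtained by coning off each subcomplex. That space is homotopy equivalent to the unreduced suspension $T$ of their intersection $J$. The suspensions of the components of $J$ are simply connected and share only the two poles, so $T$ is simple. If $J$ is empty, then $T$ consists of two points and is again simple.
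\end{proof}

\subsection{The enumeration}

If $p$ is isolated, then $\{p\}$ is $O$-semicomputable and we enumerate the balls containing $p$. Assume that $p$ is not isolated. As $X$ is compact and locally connected, it has finitely many isolated points. Choose an open neighborhood $W'$ of $p$ that contains none of them and has diameter less than $\epsilon$. Let $W$ be given by tameness in the tame case, and let $W=W'$ otherwise.

Let $N\subseteq W$ be a neighborhood of $p$ that is the intersection of $X$ with a closed rational ball. Choose a rational ball $B(c,\delta)$ containing $p$ such that $X\cap\cB(c,6\delta)$ is contained in $N$ and null-homotopic in $N$. Let $V=X\cap B(c,\delta)$, and for $i=0,1,2$ let
\[F_i=\{y\in X:|d(y,c)-4\delta|\leq i\delta\}\cup\big(A\cap\cB(c,4\delta)\big).\]
These sets are $O$-semicomputable, null-homotopic in $N$, and disjoint from $V\setminus A$.

\begin{claim}\label{claim_ess}
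For each $x\in V\setminus A$, the inclusion $F_0\to W'\sx$ is essential. In particular, $F_0\neq\emptyset$.
\end{claim}
\begin{proof}
Otherwise it extends to a map $X\cap\cB(c,4\delta)\to W'\sx$ by Borsuk's theorem, the target being non-empty. Extend this map by the identity to the rest of $X$. The result fixes $A$, moves points by less than $\epsilon$ and omits $x$, which is impossible.
\end{proof}

\begin{claim}
For $i=0,1$, the inclusion $F_i\to F_{i+1}$ factors up to homotopy through a finite complex.
\end{claim}
\begin{proof}
Let $a=(4-i)\delta$. Let $\chi:Q\to[0,1]$ be $1$ where $d(y,c)\geq a-\delta/4$ and $0$ where $d(y,c)\leq a-\delta/2$. A point $y$ close to $F_i$ with $d(y,c)<a-\delta/8$ is close to $A$. Hence
\[R(y)=r_X\big(\chi(y)y+(1-\chi(y))r_A(y)\big),\]
read as $r_X(y)$ when $\chi(y)=1$, is defined and continuous near $F_i$. It fixes $F_i$, so on a small neighborhood it moves points by less than $\delta/2$ and takes values in $X\cap\cB(c,(5+i)\delta)$. On that neighborhood, $d(R(y),c)\geq a-\delta$ if $\chi(y)>0$, and $R(y)\in A\cap\cB(c,4\delta)$ if $\chi(y)=0$. So $R(y)\in F_{i+1}$, and Lemma \ref{lem_factor} applies.
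\end{proof}

We now have finite complexes $L_0,L_1$ and maps
\[F_0\xrightarrow{\ \alpha_0\ }L_0\xrightarrow{\ \beta_0\ }F_1\xrightarrow{\ \alpha_1\ }L_1\xrightarrow{\ \beta_1\ }F_2\]
such that each $\beta_i\alpha_i$ is homotopic to the inclusion. By Lemma \ref{lem_ext} we may take $\alpha_1$ computable. Subdivide $L_0$ and fix a simplicial map $\kappa:L_0\to L_1$ homotopic to $\alpha_1\beta_0$. The maps $\alpha_1$ and $\kappa$ have finite descriptions, which we give to the algorithm.

\subparagraph{Construction.}
Enumerate a rational ball $U$ if there are a finite complex $T$, required to be simple in the tame case, and a simplicial map $\theta$ from an iterated barycentric subdivision of $L_1$ to $T$, such that:
\begin{itemize}
\item $\theta\alpha_1:F_1\to T$ extends over $(N\setminus U)\cup F_1$,
\item $\theta\kappa:L_0\to T$ is essential.
\end{itemize}
The first condition is $O$-semidecidable by Lemma \ref{lem_ext}. In the tame case the second is decidable by Lemma \ref{lem_decide}, after replacing $\kappa$ by the homotopic map that it induces on the subdivisions. In the other case $\emptyset'$ decides it, because extendability over the cone of $L_0$ is semidecidable.

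\subparagraph{Verification.}
Suppose that $U$ misses $X$ and that the first condition holds. Then $\theta\alpha_1$ extends over $N$, so it is null-homotopic, and so is $\theta\kappa\simeq\theta\alpha_1\beta_0$. Hence $U$ is never enumerated.

Suppose that $U$ meets $V$. The set $(U\cap V)\setminus A$ is open and non-empty. Choose $x$ in it, satisfying (i) or (ii) in the tame case, and let $Z=(N\setminus U)\cup F_2$. Lemma \ref{lem_simple} gives maps $\varphi:Z\to T$ and $\psi:T\to W'\sx$ whose composition is homotopic to the inclusion. Let $\theta$ be a simplicial approximation of $\varphi\beta_1$. Then $\theta\alpha_1\simeq\varphi|_{F_1}$, so the first condition holds by Borsuk's theorem. The map
\[\psi\theta\kappa\alpha_0\simeq\psi\varphi\,\beta_1\alpha_1\,\beta_0\alpha_0\]
is homotopic to the inclusion $F_0\to W'\sx$. By Claim \ref{claim_ess}, $\theta\kappa$ is essential, so $U$ is enumerated.\qed

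\section{Proof of Proposition \ref{prop_converse}}\label{app_converse}

Write $X$ and $A$ as the zero sets of computable maps $\xi,\alpha:Q\to[0,1]$. Let $X_t=\{\xi\leq2^{-t}\}$ and $A_t=\{\alpha\leq2^{-t}\}$.

A \textbf{hole} is a triple $(m,c,\rho)$, where $m\in\N$ and $B(c,\rho)$ is a rational ball. It is \textbf{genuine} if $B(c,\rho)$ meets $X$ and some $f:(X,A)\to(X,A)$ with $d_X(f,\id)<2^{-m}$ has image disjoint from $\cB(c,2\rho)$. By assumption, there are genuine holes for every $m$. A basic map $u$ \textbf{realizes} a hole \textbf{at level $t$} if
\[d_Q(u,\id)<2^{-m},\qquad u(X)\subseteq\{\xi<2^{-t}\}\setminus\cB(c,2\rho),\qquad u(A)\subseteq\{\alpha<2^{-t}\}.\]
These conditions are semidecidable. A genuine hole is realized at every level. Indeed, extend $f$ to $F:Q\to Q$, let $\chi:Q\to[0,1]$ be $1$ on $X$ with support in $\{y:d(F(y),y)<2^{-m}\}$, and approximate $\chi F+(1-\chi)\id$ by a basic map.

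There is an $O$-computable \textbf{search procedure} that takes a hole and numbers $s,t$, always halts, and returns either nothing or a realization at level $t$. For a genuine hole, it returns a realization for all large $s$, whatever $t$ is. If $O$ computes $\emptyset'$, the procedure asks whether a realization exists. If $(X,A)$ is effective, then the genuine holes are c.e.\ by Lemma \ref{lem_dense}, and the procedure searches only if the hole has been enumerated within $s$ steps.

To \textbf{test} $a<b$, for a computable real $a$ and a rational $b>0$, means to run a terminating approximate comparison that succeeds if $a\leq b/2$ and fails if $a\geq b$.

\subparagraph{Construction.}
We define computable maps $g_s:Q\to Q$ and levels $0=t_0<t_1<\cdots$. For $j\leq s$, let $G_{j,s}=g_j\circ\cdots\circ g_{s-1}$, so that $G_{s,s}=\id$. Let $(W_n)_{n\in\N}$ list the $O$-c.e.\ sets of triples $(j,c,\rho)$.

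At stage $s$, a number $n\leq s$ that has not yet acted is \emph{ready} if there are $j\leq s$ and a hole $(m,c,\rho)$ among the first $s$ holes such that:
\begin{itemize}
\item $(j,c,\rho)$ has appeared in $W_n$ within $s$ steps,
\item The search procedure returns a map $u$ for this hole and the numbers $s,t_s$,
\item The test $d_Q(G_{j,s},\id)<\rho$ succeeds, as do the tests $d_Q(G_{i,s}u,G_{i,s})<2^{-n}$ for all $i\leq s$.
\end{itemize}
The least ready number \emph{acts}. We let $g_s=u$ and search for $t_{s+1}>t_s$ such that
\[g_s(X_{t_{s+1}})\subseteq\{\xi<2^{-t_s}\}\setminus\cB(c,2\rho),\qquad g_s(A_{t_{s+1}})\subseteq\{\alpha<2^{-t_s}\}.\]
Such a level exists by compactness. If no number is ready, let $g_s=\id$ and $t_{s+1}=t_s+1$. Define
\[Y=\{y\in Q^\N:y_s\in X_{t_s}\text{ and }y_s=g_s(y_{s+1})\text{ for all }s\},\]
and define $B$ in the same way from the sets $A_{t_s}$. The pair $(Y,B)$ is $O$-semicomputable in $Q^\N$, which is computably homeomorphic to $Q$.

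\subparagraph{Verification.}
Let $\eta_s$ be the sum of $2^{-n}$ over the numbers $n$ that act at stage $s$ or later. Each number acts at most once, so $\eta_s\to0$. For $j\leq s\leq s'$, the tests give
\begin{equation}\label{eq_cauchy}
d_Q(G_{j,s'},G_{j,s})\leq\eta_s.
\end{equation}
Hence $G_{j,s}$ converges uniformly to a map $h_j$, with $h_j=g_jh_{j+1}$ and $d_Q(h_j,\id)\leq\eta_j$. It follows that $h=(h_j)_j:Q\to Q^\N$ is injective.

Since $G_{j,s}(X)\subseteq X_{t_j}$, we have $h(X)\subseteq Y$. Conversely, if $y\in Y$, then a subsequence of $(y_s)_s$ converges to some $x\in X$, and passing to the limit in $y_j=G_{j,s}(y_s)$ gives $y=h(x)$. So $h(X)=Y$, and likewise $h(A)=B$. Thus $(Y,B)$ is a copy of $(X,A)$.

Suppose that $Y$ is $O$-computable. Its $j$-th projection is $h_j(X)$, so for some $n$,
\[W_n=\{(j,c,\rho):h_j(X)\cap B(c,\rho)\neq\emptyset\}.\]
Assume that $n$ acts at stage $s$ using $(j,c,\rho)$. Then $h_s(X)$ misses $\cB(c,2\rho)$, and $G_{j,s}$ moves points by less than $\rho$. So $h_j(X)=G_{j,s}(h_s(X))$ misses $B(c,\rho)$, which contradicts $(j,c,\rho)\in W_n$. Therefore $n$ never acts.

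The maps $G_{i,s}$ are uniformly equicontinuous. Indeed, for every $s_0$, \eqref{eq_cauchy} shows that each of them is within $\eta_{s_0}$ of one of the finitely many $G_{i',s'}$ with $s'\leq s_0$ (the identity, if $i>s_0$). Choose $m$ such that they all send points at distance less than $2^{-m}$ to points at distance at most $2^{-n-1}$. Choose a genuine hole $(m,c,\rho)$, and then $j$ so large that $\eta_j\leq\rho/2$ and $h_j(X)$ meets $B(c,\rho)$. With these choices, $n$ is ready at every late stage. Smaller numbers act at most once, so $n$ eventually acts, a contradiction.\qed

\section{Proof of Theorem \ref{thm_counter}}\label{app_counter}

We associate a space $X$ with any two c.e.\ sets $E\subseteq M$ of positive integers, and then make two choices of these sets. Euclidean spaces carry the maximum norm.

\subsection{The blocks}

Gonz\'alez-Acu\~na, Gordon and Simon \cite[Theorem 2.1 and Corollary 3.4]{GGS} give a finitely presented group $G$ that contains every finitely presented group, has $H_1(G)\cong\Z$ and $H_2(G)=0$, and is the normal closure of one element $\mu$. In the amalgam
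\[\langle a,b,c,d\mid a^{-k}ba^k=c^{-k}dc^k\ (k\in E)\rangle,\]
the displayed equation holds only for $k\in E$. This group embeds in $G$ by Higman's theorem \cite{Higman}. So there is a computable sequence of words $w_k$ such that $w_k=1$ in $G$ if and only if $k\in E$.

By Hopf's theorem, the second homology group of a finite presentation complex of $G$, which is free abelian, consists of spherical classes. Attaching $3$-cells along a basis gives a complex with the homology of a circle. Let $K$ be a homotopy equivalent finite simplicial complex of dimension at most $3$ \cite[Theorem 2C.5]{Hatcher}. By gluing a $3$-simplex along each maximal simplex of lower dimension, we may assume that $K$ is the union of its $3$-simplices. Let $C$ be $K$ with a triangulated disk attached along $\mu$. It is simply connected and acyclic, hence contractible. Embed $C$ linearly in some $\R^\nu$, with rational vertices.

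Let $\Pi\subseteq\R^4$ be the union of the plane $\{y_3=y_4=0\}$ and the $3$-space $\{y_2=0\}$, which meet along the first axis. Let $D$ be the closed unit ball of $\Pi$ and $S$ its unit sphere. Thus $S=S^1\cup S^2$ is a circle and a $2$-sphere with two common points.

Orient the $3$-simplices of $K$, join their boundaries to a base vertex by paths, and add them in $\pi_2(K^{(2)})$. Represent the sum by a simplicial map $\sigma:S^2\to K^{(2)}$ that sends an arc between the two common points to the base vertex. The map $\sigma$ is trivial in $\pi_2(K)$, and as a cycle it is the boundary of the sum of all the $3$-simplices.

Define a simplicial map $g_k:S\to K^{(2)}$, for a suitable subdivision of $S$, as follows. It equals $\sigma$ on $S^2$, is constant on one half of $S^1$, and follows an edge loop representing $w_k$ on the other half. It factors through $w_k\vee\sigma:S^1\vee S^2\to K$, so it is null-homotopic in $K$ when $k\in E$. Let $C_k$ be the mapping cylinder of $g_k:S\to C$, embedded in $D\times\R\times\R^\nu$ as
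\[C_k=\{((1-t)y,\,t,\,tg_k(y)):y\in S,\ t\in[0,1]\}\cup(\{0\}\times\{1\}\times C).\]
It is contractible and computable uniformly in $k$, and its free end is $S$. As the cylinder of a simplicial map, it can be triangulated with both ends as subcomplexes \cite{Whitehead}.

Fix an enumeration of $M$. If $k\notin M$, the \textbf{block} $P_k$ is $C_k\times\{0\}\subseteq C_k\times\R^5$. If $k$ enters $M$ at stage $s$, we compute a map $f_k:D\to C_k$ that is the identity on $S$, and let
\[P_k=\big\{\big(f_k(y),\ 2^{-s}(1-|y|)(1,y)\big):y\in D\big\}.\]
Then $(P_k,S)$ is a copy of $(D,S)$. We use two kinds of maps $f_k$. Both send the outer half of the cone $D$ onto the cylinder part of $C_k$.
\begin{itemize}
\item A \emph{filling} map continues with a simplicial null-homotopy of $g_k$ in $C$. It then follows, as a function of $|y|$, a polygonal path that is $2^{-s}$-dense in $C$.
\item An \emph{avoiding} map, available when $k\in E$, continues with a simplicial null-homotopy of $g_k$ in $K$.
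\end{itemize}
The null-homotopies are found by exhaustive search.

\subsection{The space}

For $k\geq1$, let $\lambda_k=4^{-k}$ and let $z_k$ be the point of the first axis with coordinate $3\lambda_k$. The sets $D_k=z_k+\lambda_kD$ are disjoint balls of $\Pi$ that converge to the origin. Placing $\Pi$ in the first four coordinates, define
\[X'=\Big(\Pi\setminus\bigcup_kD_k\Big)\cup\bigcup_k(z_k+\lambda_kP_k),\]
and let $X=X'\cup\{\infty\}$ be the one-point compactification. We also call $z_k+\lambda_kP_k$ a block. Since the blocks shrink to the origin, the homeomorphism type of $X$ does not depend on the enumeration of $M$ or on the maps $f_k$. Inverse stereographic projection and rescaling embed $X$ in a finite-dimensional face of $Q$.

Let $\pi:X'\to\Pi$ be the projection to the first four coordinates. It sends the $k$-th block into $D_k$ and is the identity outside the blocks. Write $X(r)=\pi^{-1}(rD)$.

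\begin{lemma}\label{lem_anr}
$X$ is a $3$-dimensional ANR, $X\setminus\{0\}$ is a locally finite simplicial complex, and $X(r)$ is contractible for $r\geq2$.
\end{lemma}
\begin{proof}
Away from the origin, the blocks form a locally finite family of triangulable pieces. This gives the second assertion, and the dimension follows by the countable sum theorem.

The map $\pi:P_k\to D$ is a homotopy equivalence that fixes the subcomplex $S$, so it is a homotopy equivalence relative to $S$ \cite[Proposition 0.19]{Hatcher}. The inverses and homotopies for all the blocks fit together continuously, because the blocks shrink to the origin. So $X(r)\simeq rD$ is contractible whenever $rS$ misses every $D_k$. This holds for $r\geq2$ and for $r=5\lambda_k$, and the sets $X(5\lambda_k)$ form a neighborhood basis at the origin. Thus $X$ is a locally contractible compact subset of a Euclidean space, hence an ANR \cite[Theorem A.7]{Hatcher}.
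\end{proof}

\begin{lemma}\label{lem_detect}
Let $r\geq2$. For every $x$ in a dense subset of $X(r)\setminus rS$, one of the following holds:
\begin{enumerate}[(a)]
\item For some $j\in\{1,2\}$, there is a map $X'\sx\to S^j$ of degree $\pm1$ on $rS^j$,
\item For some $k\notin M$, there is a map $X'\sx\to K$ whose restriction to $rS^1$ is homotopic to $w_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $x$ lies outside the blocks and off the first axis. Apply $\pi$, then the coordinate projection onto the plane or $3$-space containing $x$, then radial projection from $x$. This gives (a).

Now let $x$ lie in the $k$-th block, off its border $z_k+\lambda_kS$. Retract $X'$ onto this block by applying, outside it, the map $\pi$ followed by radial projection from $z_k$ onto the border. The only preimage of $x$ is $x$, and each $rS^j$ is sent homeomorphically onto $z_k+\lambda_kS^j$, preserving orientation. So it suffices to find the required maps on $P_k\sx$, with $S^j$ in place of $rS^j$. If $k\in M$, then $(P_k,S)\cong(D,S)$ and the first argument applies. If $k\notin M$, the following two kinds of points are dense in $C_k$.

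If $x$ lies in the open disk $C\setminus K$, then $C_k\sx$ retracts onto $K$ by a map extending $g_k$. This gives (b).

Otherwise, let $x$ lie in the open cylinder over $S^j$ minus the two common points, or in an open $3$-simplex of $K$, in which case we set $j=2$. Then $x$ has a neighborhood homeomorphic to $\R^{j+1}$. As $C_k$ is contractible,
\[H_j(C_k\sx)\cong H_{j+1}(C_k,C_k\sx)\cong\Z.\]
The sphere $S^j$ generates this group, because it bounds a chain that covers $x$ once. That chain is the cylinder over $S^j$ plus a chain in $C$, which for $j=2$ is the sum of all the $3$-simplices. The isomorphism with $\Z$ is induced by a map to $K(\Z,j)$. Since $C_k\sx$ is a $3$-dimensional complex, this map can be pushed into the $3$-skeleton of $K(\Z,1)=S^1$ or $K(\Z,2)=\mathbb{CP}^\infty$, which is $S^j$. This gives (a).
\end{proof}

\begin{lemma}\label{lem_surj}
$X$ has the $\epsilon$-surjection property for some $\epsilon>0$.
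\end{lemma}
\begin{proof}
Let $r\geq2$ and let $f:X(r)\to X'$ fix $rS$. Since $X(r)$ is contractible, $rS$ is null-homotopic in the image of $f$. For each point $x$ given by Lemma \ref{lem_detect}, $rS$ is essential in $X'\sx$. In case (b), this is because $k\notin M$ implies $w_k\neq1$. So the image of $f$ contains all these points, and being compact it contains $X(r)$.

This proves the surjection property at each point of $X'$. The point $\infty$ has a neighborhood homeomorphic to $\Pi$, where the same argument applies with no blocks. We conclude by Proposition \ref{prop_local}.
\end{proof}

\begin{lemma}\label{lem_copies}
$X$ has a computable copy. If $M\setminus E$ is $O$-c.e.\ and $X$ has computable type relative to $O$, then $\N\setminus E$ is $O$-c.e.
\end{lemma}
\begin{proof}
If $k$ has not entered $M$ by stage $s$, then $P_k$ lies in the closed $2^{-s}$-neighborhood of $C_k\times\{0\}$. So the blocks are uniformly semicomputable from the enumeration of $M$ and the maps $f_k$. Their diameters in $X'$ tend to $0$ at a computable rate, so the same holds for $X$. If only filling maps are used, then the Hausdorff distance from $P_k$ to $C_k\times\{0\}$ is also at most $2^{-s}$. A computable enumeration of $M$ therefore gives a computable copy.

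For the second assertion, enumerate $M$ by interleaving enumerations of $E$ and $M\setminus E$. Use avoiding maps for $k\in E$ and filling maps for $k\in M\setminus E$. The resulting copy is $O$-semicomputable, hence $O$-computable. Fix a rational point $a\in C\setminus K$ and a rational $\beta\in(0,1)$ smaller than the distance from $(1,a)$ to the compact set $\{(t,ty):t\in[0,1],\ y\in K\}$. The open ball of radius $\beta\lambda_k$ around $z_k+\lambda_k(0,1,a,0)$ meets $X'$ if $k\notin M$ and misses $X'$ if $k\in E$. So $k\geq1$ lies outside $E$ if and only if this ball meets $X'$ or $k\in M\setminus E$.
\end{proof}

\subsection{The first counter-example}

Let $X_1$ be the space obtained with $E=M=\{k+1:k\in\emptyset'\}$. By Lemma \ref{lem_copies}, if $X_1$ has computable type relative to $O$, then $O$ computes $\emptyset'$. The converse follows from Lemma \ref{lem_surj} and Theorem \ref{thm_main}(c).

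\subsection{The second counter-example}

The next argument is in the spirit of Goncharov's separation of computable categoricity from its relativized version \cite{Gon}. Recall that an \emph{enumeration operator} is a c.e.\ set $\Phi$ of pairs $(k,F)$ with $F\subseteq\N$ finite, and that $\Phi(I)=\{k:(k,F)\in\Phi\text{ for some }F\subseteq I\}$.

\begin{lemma}\label{lem_priority}
There are c.e.\ sets $E\subseteq M$ of positive integers such that:
\begin{enumerate}[(a)]
\item $\N\setminus E\neq\Phi(M\setminus E)$ for every enumeration operator $\Phi$,
\item Let $(\Gamma_u)_{u\in\N}$ be uniformly c.e.\ subsets of $\N$ such that $\Gamma_u\not\subseteq E$ implies $\Gamma_u\not\subseteq M$. Then some c.e.\ set contains every $u$ with $\Gamma_u\not\subseteq E$, and no $u$ for which $\Gamma_u$ is a finite subset of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the operators as $\Phi_i$ and the uniformly c.e.\ families as $(\Gamma^e_u)_u$. A number is \emph{alive} as long as it has not entered $M$. Family $e$ keeps a finite set $R_e$ and \emph{reserves} one number for each element of $R_e$. Resetting the family empties $R_e$ and cancels its reservations. Strategy $i$ keeps a current witness and a list of retired witnesses. Resetting the strategy empties its list, declares it unsatisfied, and gives it a fresh positive witness, larger than every number used so far.

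\emph{Construction.} At stage $s$, first reset family $s$ and strategy $s$. Next, \emph{update} each family $e\leq s$ for which the current approximation of $\Gamma^e_u$ contains an alive number for every $u\in R_e$. An update adds to $R_e$ all $u\leq s$ with this property, cancels the old reservations, and reserves an alive element of $\Gamma^e_u$ for each $u\in R_e$. Finally, the least unsatisfied strategy $i\leq s$ that can act takes the first applicable action below.
\begin{enumerate}
\item If a number in its list is reserved by no family $e\leq i$, put one such number into $E$ and declare the strategy satisfied.
\item If its witness is in the current approximation of $\Phi_i(M\setminus E)$, put the witness into $M$ and into the list, and choose a fresh witness.
\end{enumerate}
After either action, reset all strategies and families with index in $(i,s]$.

\emph{Each strategy acts finitely often.} Otherwise, let $i$ be the least exception. After its last reset it takes action 2 infinitely often and never takes action 1. The families $e\leq i$ that are updated finitely often reserve finitely many numbers in total, so some witness $k$ retired after the last reset is not among these numbers. Each other family $e\leq i$ is updated after $k$ enters $M$, and from then on does not reserve $k$. So action 1 eventually applies, a contradiction.

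\emph{Proof of (a).} Suppose that strategy $i$ ends up satisfied by putting $k$ into $E$. When $k$ was retired, there was $(k,F)\in\Phi_i$ with $F$ contained in the current $M\setminus E$, and $k\notin F$. From then on, the only numbers that enter $E$ are $k$ and freshly chosen witnesses. So $F\subseteq M\setminus E$, and $k$ lies in both $E$ and $\Phi_i(M\setminus E)$. If the strategy ends up unsatisfied, then its last witness is not in $E$. It is not in $\Phi_i(M\setminus E)$ either, since otherwise the strategy would act again.

\emph{Proof of (b).} Let $e$ be an index of the family. After its last reset, no number enters $E$ while reserved by $e$. There is at least one further update, since $R_e$ is then empty. Suppose that there is a last update. The numbers it reserves stay out of $E$, so each $u\in R_e$ satisfies $\Gamma_u\not\subseteq E$, and hence $\Gamma_u\not\subseteq M$. As $R_e$ is finite, another update occurs, a contradiction.

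So there are infinitely many updates. The numbers added to $R_e$ after its last reset form a c.e.\ set, which contains every $u$ with $\Gamma_u\not\subseteq M$, hence every $u$ with $\Gamma_u\not\subseteq E$. It contains no $u$ for which $\Gamma_u$ is a finite subset of $E$, since such a $u$ would eventually block all updates.
\end{proof}

Let $X_2=X$ be the space obtained from these sets. Selman's theorem \cite{Selman} states that if $J$ is c.e.\ relative to every oracle relative to which $I$ is c.e., then $J=\Phi(I)$ for some enumeration operator $\Phi$. By (a), there is an oracle relative to which $M\setminus E$ is c.e.\ and $\N\setminus E$ is not. By Lemma \ref{lem_copies}, $X$ does not have strong computable type.

It remains to show that $X$ has computable type. Identify $X$, through a homeomorphism, with an arbitrary semicomputable copy in $Q$. For $j=1,2$, choose a neighborhood $F_j$ of $2S^j$ in $X$ that has a retraction onto $2S^j$ homotopic to the inclusion within $X'\setminus X(3/2)$. Choose $N\subseteq X'$ containing $X(2)\cup F_1\cup F_2$. We may take these three sets to be intersections of $X$ with finite unions of closed rational balls, so that they are semicomputable. View the retractions as maps $F_j\to S^j$, and replace them by homotopic computable maps $\alpha_j$.

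For each rational ball $U$, enumerate a set $\Gamma_U$ by the following rules.
\begin{itemize}
\item Put $k\geq1$ into $\Gamma_U$ if $w_k\circ\alpha_1:F_1\to K$ extends over $(N\setminus U)\cup F_1$, where $w_k$ is viewed as a loop.
\item Put $0$ into $\Gamma_U$ if some $\alpha_j$ extends over $(N\setminus U)\cup F_j$.
\item The complement of the interior of $X(3/2)$ is compact, and $X$ is tame at its points by Lemma \ref{lem_anr} and Proposition \ref{prop_examples}. Proposition \ref{prop_tame} therefore gives a c.e.\ family of balls meeting $X$ that includes all the balls meeting this complement. Put $0$ into $\Gamma_U$ if $U$ is in that family.
\end{itemize}
Stop enumerating $\Gamma_U$ if the closed ball $\overline U$ is found to miss $X$. By Lemma \ref{lem_ext}, the sets $\Gamma_U$ are uniformly c.e.

If $U$ misses $X$, then $\Gamma_U\subseteq E$. Indeed, each $2S^j$ is null-homotopic in $N$, so the second rule never applies and the first applies only when $w_k=1$.

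If $U$ meets $X$, then $\Gamma_U\not\subseteq M$. This is clear if the third rule applies, since $0\notin M$. Otherwise $U$ meets the interior of $X(3/2)$, so it contains a point $x\in X(3/2)$ given by Lemma \ref{lem_detect} with $r=2$. The map from that lemma is defined on $(N\setminus U)\cup F_j$. Its restriction to $F_j$ is homotopic to $\alpha_j$, up to a reflection of $S^j$, or to $w_k\circ\alpha_1$ with $k\notin M$. By Borsuk's theorem, $\Gamma_U$ contains $0$ or $k$.

Lemma \ref{lem_priority}(b) now gives a c.e.\ family of balls that contains every ball meeting $X$ and no ball whose closure misses $X$. A rational ball $B(c,\rho)$ meets $X$ if and only if this family contains some $B(c',\rho')$ with $d(c,c')+\rho'<\rho$. So the copy is computable.\qed

\end{document}
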